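\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\detp}{\operatorname{det}_+}
\newcommand{\n}{\nabla}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{Conformal pinching and the middle homology of submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a homology vanishing theorem for compact submanifolds of space forms, in arbitrary codimension,
under a conformally invariant integral condition whose constant is asymptotically optimal. If an
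$n$-dimensional submanifold has nontrivial real homology in degree $n/2$, then its Willmore energy is at least
$1-C/n$ times that of the Clifford torus $\Sf^{n/2}\times\Sf^{n/2}$, where $C$ is a universal constant.
If it carries a nontrivial harmonic $n/2$-form of constant length, we obtain the exact bound, also for the
total mean curvature, and we determine the equality case.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Simons \cite{Si} and of Lawson and Simons \cite{LS}, it has been known that a submanifold
cannot carry homology unless it bends enough. For pointwise bounds on the second fundamental form, the right
amount of bending is dictated by products of two spheres. Building on Savo's description of the Bochner
operator \cite{Sa}, Onti and Vlachos \cite{OV} proved this in every codimension, for a pinching condition that
involves the mean curvature. Vlachos \cite{V} obtained the corresponding results for integral homology, and Ge,
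Jia and Li \cite{GJL} recently settled the rigidity problem for minimal submanifolds.

Integral conditions are much less understood. Let $f\colon M^n\to\Q^m_c$ be an isometric immersion of a compact
manifold into a simply connected space form of curvature $c$. We denote by $\alpha_f$ its second fundamental
form, by $\Hc=(\tr\alpha_f)/n$ its mean curvature vector, by $H$ the length of $\Hc$, and by
$\Phi=\alpha_f-\<\cdot,\cdot\>\Hc$ the traceless part of $\alpha_f$. The \emph{Willmore energy}
$$
\W(f)=\int_{M^n}\|\Phi\|^n\,dM
$$
is invariant under conformal changes of the ambient metric. Shiohama and Xu \cite{SX} bounded it from below in
terms of the Betti numbers, and a related bound for the Bochner operator appears in \cite{OV}. These estimates
rest on Morse theory and do not identify the least energy that a homology class requires.

Products of spheres are again expected to give the answer. Guo, Li and Wang \cite{GLW} conjectured that a
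suitable standard torus minimizes $\W$ among hypersurfaces homeomorphic to $\Sf^p\times\Sf^{n-p}$. For $n=2$ this
is the Willmore conjecture, proved by Marques and Neves \cite{MN} and extended to all codimensions by Ni and Wang
\cite{NW}. For $n=2p$, the conjectured minimizer is the Clifford torus
$$
\mathbb T^n=\Sf^p(1/\sqrt2)\times\Sf^p(1/\sqrt2)\subset\Sf^{n+1}.
$$
It satisfies $\|\Phi\|^2=n$, and so its energy is
$$
\W_n=n^{n/2}|\mathbb T^n|,\qquad |\mathbb T^n|=2^{-p}|\Sf^p|^2,
$$
where $|\cdot|$ stands for volume. The quotient $|\mathbb T^n|/|\Sf^n|$ tends to $\sqrt2$ as $n\to\infty$.

In this paper we treat the middle degree $p=n/2$, with no restriction on the codimension and no embeddedness
assumption. Here the sharp Sobolev inequality of Case and Mengesha \cite{CM}, combined with the Bochner
technique, gives $\W(f)\geq n^{n/2}|\Sf^n|$ whenever $b_p(M^n)>0$. This misses the conjectured value by a factor
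that tends to $\sqrt2$. No argument that uses only the Sobolev constant can do better, because that constant is
attained by the round sphere. We show how to recover the missing factor. As a result, the conjectured bound holds
in every codimension up to a relative error $O(1/n)$. We do not remove this error in general, so the conjecture
itself is not proved here. We do remove it for submanifolds with a harmonic $p$-form of constant length.

The proof has two main steps. First, we count the minima of functions of the form $w-\<y,f\>$, as in the
Chern--Lashof theorem \cite{CL} and in Brendle's version of the Alexandrov--Bakelman--Pucci method \cite{Br}.
The vector $y$ is distributed according to a density of Aubin--Talenti type, like those of Balogh, Krist\'aly and
Mester \cite{BKM}. The new point is that the quantity which obstructs positivity of the Bochner operator also
makes these minima less frequent, by exactly the factor seen on the Clifford torus. Second, we obtain $w$ from a
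slightly subcritical Yamabe problem whose weight is a small power of that quantity. We control $w$ by the
balancing argument of Frank and Lieb \cite{FL}, which was adapted to submanifolds in \cite{CM}. The conformally
invariant use of the Bochner formula in the middle degree follows Gursky \cite{Gu}.

\section{The results}

Throughout the paper, $n=2p\geq4$ and $M^n$ is compact, connected and without boundary. The letter $C$ denotes
positive constants that depend on nothing, in particular neither on the dimension nor on the codimension. The same
applies to the constants implicit in the symbol $O$. Our main result is the following.

\begin{theorem}\label{main}
There is a constant $C$ with the following property. Let $f\colon M^n\to\Q^m_c$ be an isometric immersion. If
$M^n$, or a finite covering of it, has nonzero Betti number $b_{n/2}$, then
$$
\int_{M^n}\|\Phi\|^n\,dM\geq\Big(1-\frac Cn\Big)\W_n .
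$$
\end{theorem}

Thus the middle real homology of all finite coverings vanishes as soon as $\W(f)<(1-C/n)\W_n$. The Clifford torus
shows that the threshold cannot be raised above $\W_n$. In particular, we have the following asymptotic form of the
generalized Willmore conjecture.

\begin{corollary}\label{cor}
Let $\W^*_n$ be the infimum of $\W(f)$ over all immersions of $\Sf^{n/2}\times\Sf^{n/2}$ into spheres of any
dimension. Then $1-C/n\leq\W_n^*/\W_n\leq1$.
\end{corollary}

It was shown in \cite[Th.~2]{OV} that a harmonic form of constant length forces a pointwise lower bound on the
second fundamental form. In the middle degree, the same hypothesis yields an exact bound on the total mean
curvature.

\begin{theorem}\label{exact}
Let $f\colon M^n\to\R^m$ be an isometric immersion. If $M^n$ carries a nontrivial harmonic $p$-form of constant
length, then
$$
n^{-n/2}\,\W(f)\geq\int_{M^n}H^n\,dM\geq|\mathbb T^n| .
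$$
Equality holds in the second inequality if and only if $f$ is an embedding onto a standard product
$\Sf^p(r)\times\Sf^p(r)$ in an affine subspace $\R^{n+2}$.
\end{theorem}

For instance, a minimal submanifold of a unit sphere that carries such a form has volume at least
$|\mathbb T^n|$, whatever its codimension.

\section{Algebraic preliminaries and auxiliary results}

Let $T$ be a self-adjoint endomorphism of an $n$-dimensional inner product space, with eigenvalues
$k_1,\dots,k_n$ and traceless part $\mathring T$. It acts on $p$-forms by
$$
T^{[p]}\omega(v_1,\dots,v_p)=\sum_{i=1}^p\omega(v_1,\dots,Tv_i,\dots,v_p).
$$
The eigenvalues of $T^{[p]}$ are the sums $\sum_{i\in I}k_i$ over the subsets $I$ with $p$ elements. If $T$ is
traceless, each of these equals $\frac12(\sum_{i\in I}k_i-\sum_{i\notin I}k_i)$. Hence, for a unit $p$-form
$\omega$,
\begin{equation}\label{cs}
\|\mathring T^{[p]}\omega\|^2\leq\frac{p^2}{n}\|\mathring T\|^2 .
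\end{equation}
We set $\detp T=\det T$ if $T$ is positive semidefinite, and $\detp T=0$ otherwise. For a real number $x$, we
write $x_+=\max\{x,0\}$.

\begin{lemma}\label{det}
Let $t=(\tr T)/n$ and $a=\|\mathring T^{[p]}\omega\|/p$, where $\omega$ is a unit $p$-form. Then $\detp T=0$ if
$t\leq0$, and
$$
\detp T\leq(t^2-a^2)_+^p\quad\text{if}\quad t>0.
$$
If equality holds and both sides are positive, then the eigenvalues of $T$ are $t+a$ and $t-a$, each repeated $p$
times.
\end{lemma}

\begin{proof}
We may assume that $T$ is positive semidefinite. Let $pa'$ be the operator norm of $\mathring T^{[p]}$, so that
$a'\geq a$. The $p$ largest eigenvalues of $T$ have mean $t+a'$, and the remaining ones have mean $t-a'$. The
inequality of arithmetic and geometric means gives $\det T\leq(t+a')^p(t-a')^p$, and both assertions follow.
\end{proof}

For $x>1/2$, let
$$
R(x)=\int_\R(1+z^2)^{-x}\,dz=\sqrt\pi\,\frac{\Gamma(x-1/2)}{\Gamma(x)} .
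$$
This function is decreasing and satisfies $R(x)R(x+1/2)=\pi/(x-1/2)$. Therefore
\begin{equation}\label{R}
\frac{\pi}{x-1/2}\leq R(x)^2\leq\frac{\pi}{x-1}\quad\text{for}\quad x>1.
\end{equation}
The duplication formula for the Gamma function gives $|\mathbb T^n|/|\Sf^n|=2R(p+1)/R(p/2+1)$, and hence
\begin{equation}\label{ratio}
|\mathbb T^n|=\big(\sqrt2+O(1/n)\big)|\Sf^n| .
\end{equation}

\begin{lemma}\label{prob}
Let $\theta>0$ and $q(\tau)=1-\theta^2+2\theta\tau$. Then
$$
dP=\frac{q(\tau)_+^n\,d\tau}{R(n+1/2)(1+\tau^2)^{n+1/2}}
$$
is a probability measure on $\R$, and
$$
\int q\,dP=1+\frac{n+1}{n-1}\,\theta^2 .
$$
\end{lemma}

\begin{proof}
Note that $1+\tau^2=q+(\tau-\theta)^2$. The substitution $z=(\tau-\theta)/\sqrt q$ maps $\{q>0\}$ onto $\R$. With
$\ell=(1+\theta^2+\theta^2z^2)^{1/2}$, it gives
$$
1+\tau^2=q(1+z^2),\qquad\sqrt q=\ell+\theta z,\qquad d\tau=\frac q\ell\,dz .
$$
Consequently
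$$
dP=\Big(1+\frac{\theta z}{\ell}\Big)\frac{dz}{R(n+1/2)(1+z^2)^{n+1/2}} .
$$
Since $\theta z/\ell$ is odd in $z$, the total mass is one. The even part of
$q(1+\theta z/\ell)=(\ell+\theta z)^3/\ell$ is $1+\theta^2+4\theta^2z^2$, and the mean of $z^2$ is
$R(n-1/2)/R(n+1/2)-1=1/(2n-2)$. This proves the second assertion.
\end{proof}

Now let $f\colon M^n\to\Q^m_c$ be an isometric immersion. For a normal vector $v$, let $A_v$ be the shape
operator and $\Phi_v$ its traceless part. Each unit $p$-form $\omega$ at a point defines a linear map on the
normal space by
$$
L_\omega v=\frac1p\,\Phi_v^{[p]}\omega .
$$
We denote its Hilbert--Schmidt norm by $\|L_\omega\|$ and put
$$
D=\max_{\|\omega\|=1}\|L_\omega\| .
$$
Since $D$ is a seminorm of $\Phi$, it is a Lipschitz function on $M^n$. By \eqref{cs},
\begin{equation}\label{DPhi}
nD^2\leq\|\Phi\|^2 .
\end{equation}

Our sign convention is $\Delta=\operatorname{div}\n$. A harmonic $p$-form satisfies
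\begin{equation}\label{BW}
\tfrac12\Delta\|\omega\|^2=\|\n\omega\|^2+\<\B^{[p]}\omega,\omega\> .
\end{equation}
According to Savo \cite[Th.~1]{Sa}, the Bochner operator is
$$
\B^{[p]}=p(n-p)c+\sum_i\big((\tr A_{\xi_i})A_{\xi_i}^{[p]}-A_{\xi_i}^{[p]}\circ A_{\xi_i}^{[p]}\big),
$$
where $\{\xi_i\}$ is an orthonormal normal frame. Since $n=2p$ and $A_v^{[p]}=p\<\Hc,v\>+\Phi_v^{[p]}$, the mixed
terms cancel. For a unit form we are left with
\begin{equation}\label{B}
\<\B^{[p]}\omega,\omega\>=p^2\big(c+H^2-\|L_\omega\|^2\big)\geq p^2(c+H^2-D^2).
\end{equation}

\section{Counting minima}

We begin with the case of forms of constant length, which already contains the basic mechanism.

\begin{proof}[Proof of Theorem \ref{exact}]
Let $\omega$ be harmonic with $\|\omega\|=1$, and write $L=L_\omega$. By \eqref{BW} and \eqref{B}, we have
$\|L\|\geq H$. Together with \eqref{DPhi}, this proves the first inequality.

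Every height function attains a minimum on $M^n$. Applying the area formula to the map $(x,v)\mapsto v$ on the
normal bundle, we obtain
\begin{equation}\label{CLineq}
1\leq(2\pi)^{-n/2}\int_{M^n}\mathbb E(\detp A_v)\,dM,
\end{equation}
where $v$ is a standard Gaussian vector in the normal space. The integrand vanishes where $H=0$. At a point where
$H>0$, write $\|Lv\|^2=\sum_j\sigma_j^2\<e_j,v\>^2$, with $e_j$ orthonormal and $\sigma_j>0$. The weights
$\pi_j=\sigma_j^2/\|L\|^2$ sum to one. Let $t=\<\Hc,v\>$ and $\eta_j^\pm=\Hc\pm He_j$. If $t>0$, then Lemma
\ref{det} and the convexity of $x\mapsto(t^2-x)_+^p$ give
\begin{align}
\detp A_v&\leq(t^2-\|Lv\|^2)_+^p\leq\sum_j\pi_j\big(t^2-\|L\|^2\<e_j,v\>^2\big)_+^p\notag\\
&\leq\sum_j\pi_j\,\<\eta_j^+,v\>_+^p\,\<\eta_j^-,v\>_+^p.\label{chain}
\end{align}
The vectors $\eta_j^+$ and $\eta_j^-$ are orthogonal, and $\|\eta_j^+\|^2+\|\eta_j^-\|^2=4H^2$. A standard
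Gaussian variable $Z$ satisfies $\mathbb E(Z_+^p)=(2\pi)^{p/2}/|\Sf^p|$. Hence
$$
(2\pi)^{-n/2}\,\mathbb E(\detp A_v)\leq\frac{(2H^2)^p}{|\Sf^p|^2}=\frac{H^n}{|\mathbb T^n|},
$$
and the second inequality follows from \eqref{CLineq}.

Suppose that equality holds. By continuity, all the above inequalities are equalities at every point where $H>0$.
At such a point $\|L\|=H$. Moreover $\|\eta_j^+\|=\|\eta_j^-\|$, that is, $e_j\perp\Hc$. For $v$ near $\Hc$, the
convexity used in \eqref{chain} is strict, so there is only one vector $e_j$, which we call $e$. Lemma \ref{det}
now shows that, for $v$ near $\Hc$, the eigenvalues of $\Phi_v$ are $\pm H\<e,v\>$, each repeated $p$ times. By
linearity, $\Phi_v=0$ for all $v\perp e$.

Thus, on the open set $\{H>0\}$, the immersion has two principal normals $\eta^\pm=\Hc\pm He$. They are orthogonal,
they have the same length $\sqrt2H$, and their distributions $E^\pm$ have rank $p\geq2$. The Codazzi equation gives
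$\n^\perp_Y\eta^\pm=0$ for $Y\in E^\pm$. Hence $H$ is locally constant on $\{H>0\}$, and so it is a positive
constant on $M^n$. For $X\in E^-$ and a unit vector field $Y\in E^+$, the Codazzi equation also gives
$$
\n^\perp_X\eta^+=\<\n_YY,X\>(\eta^+-\eta^-),
$$
and the $E^-$-component of $\n_YY'$ vanishes for orthogonal $Y,Y'\in E^+$. Taking the inner product with $\eta^+$,
we find $\<\n_YY,X\>=0$. The same holds with the signs exchanged. So $E^\pm$ and $\eta^\pm$ are parallel, and $f$
is a covering of a standard product of two $p$-spheres of equal radii. This product is simply connected, so $f$ is
an embedding. The converse is a direct computation.
\end{proof}

From now on, $f\colon M^n\to\Sf^m$ is an isometric immersion into the unit sphere, and we set $h=\sqrt{1+H^2}$. To a
positive function $w\in C^2(M^n)$ we associate the measure $d\mu=w^{-n}dM$ and the functions
\begin{equation}\label{kappa}
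\kappa=\frac2n\,w\Delta w-\|\n w\|^2+w^2h^2,\qquad\rho=wD,\qquad\beta=\sqrt{1+\|\n w\|^2}.
\end{equation}
Let $\lambda>0$ be the solution of
\begin{equation}\label{lambda}
\kappa-1=(\lambda-1)\Big(\beta^2+\frac{w^2h^2}{\lambda}\Big).
\end{equation}
The right-hand side increases from $-\infty$ to $\infty$ as $\lambda$ runs through $(0,\infty)$. So $\lambda$ is well
defined, and it increases with $\kappa$ when the other data are fixed. Since $\beta\geq1$, it lies between $1$ and
$\kappa$. Finally, let
$$
\theta=\frac{wh}{\beta\lambda},\qquad\delta=\frac{2\rho}{h\beta\lambda},\qquad
\bar q=1+\frac{n+1}{n-1}\,\theta^2,
$$
and
$$
\Theta=\min\bigg\{1,\ \Big(1+\frac1{2n}\Big)^{1/2}\Big(1+\frac{\delta^2}{2\bar q}\Big)^{-1/2}\bigg\}.
$$

The following weighted form of the Chern--Lashof inequality is our main tool.

\begin{proposition}\label{cover}
For every positive $w\in C^2(M^n)$, we have
$$
|\Sf^n|\leq\int_{M^n}\lambda^n\,\Theta\,d\mu .
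$$
\end{proposition}

\begin{proof}
We regard $f$ as an immersion into $\R^{m+1}$, and in this proof normal vectors and shape operators refer to that
immersion. Its mean curvature vector is $\Hc-f$, which has length $h$. Its traceless second fundamental form is still
$\Phi$, and $\Phi_f=0$. For each $k$, consider the probability density
$$
\gamma_k(y)=c_k(1+\|y\|^2)^{-(k+n)/2}\quad\text{on}\quad\R^k .
$$
Integrating $\gamma_{k+1}$ in one variable gives $\gamma_k$. Stereographic projection shows that
$c_n=2^n/|\Sf^n|$. Hence
\begin{equation}\label{cn}
c_{n+2}\,R(n+1)\,R(n+1/2)=\frac{2^n}{|\Sf^n|}.
\end{equation}

For $y\in\R^{m+1}$, let $x$ be a minimum point of $w-\<y,f\>$. Then $y=f_*\n w+v$ for a normal vector $v$ at $x$,
and $T_v=\Hess w-A_v$ is positive semidefinite. The map $(x,v)\mapsto f_*\n w+v$ is of class $C^1$ on the normal
bundle, and its Jacobian is $|\det T_v|$. The area formula gives
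\begin{equation}\label{area}
1\leq\int_{M^n}I\,dM,\qquad I(x)=\int_{N_xM}\detp T_v\;\gamma_{m+1}(f_*\n w+v)\,dv .
\end{equation}

Fix $x$, and let $e_0=(\Hc-f)/h$. Write $v=-ae_0+v'$ with $v'\perp e_0$, so that
$$
t=\frac1n\tr T_v=\frac1n\Delta w+ha .
$$
We claim that
\begin{equation}\label{two}
I\leq c_{n+2}\iint_{t>0}\Big(t^2-\frac{D^2z^2}{h^2}\Big)_+^p\,\frac{dz\,da}{(\beta^2+a^2+z^2)^{n+1}} .
\end{equation}
If $D=0$, this follows from $\detp T_v\leq t_+^n$. Otherwise, choose $\omega$ with $\|L_\omega\|=D$, and let $L'$ be
the restriction of $L_\omega$ to $e_0^\perp$. Since $L_\omega f=0$, we have $\|L_\omega e_0\|\leq DH/h$, and thus
$D':=\|L'\|\geq D/h$. For fixed $a$, we have $\mathring T_v^{[p]}\omega/p=\zeta-L'v'$, where $\zeta$ does not depend
on $v'$. Let $\sigma_j>0$ be the singular values of $L'$, and let $z_j$ be the corresponding orthonormal coordinates
of $v'$. There are numbers $\zeta_j$, independent of $v'$, such that
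$$
\|\zeta-L'v'\|^2\geq\sum_j\sigma_j^2(z_j-\zeta_j)^2=\sum_j\pi_j\,D'^2(z_j-\zeta_j)^2,
\qquad\pi_j=\frac{\sigma_j^2}{D'^2}.
$$
For $t>0$, Lemma \ref{det} and convexity yield
$$
\detp T_v\leq\sum_j\pi_j\big(t^2-D'^2(z_j-\zeta_j)^2\big)_+^p .
$$
In the $j$-th term, we integrate out all coordinates of $v'$ except $z_j$. This replaces the density by
$c_{n+2}(\beta^2+a^2+z_j^2)^{-n-1}$. If $\varphi,\psi\geq0$ are even and nonincreasing on $[0,\infty)$, then
$\int\varphi(z-\zeta_j)\psi(z)\,dz\leq\int\varphi\psi\,dz$. So we may replace $\zeta_j$ by zero, and then $D'$ by
$D/h$. This proves \eqref{two}.

Now substitute $a=\beta\tau$ and $z=\beta\sqrt{1+\tau^2}\,y$. By \eqref{kappa} and \eqref{lambda},
$$
t=\frac{\beta^2\lambda}{2w}\,q,\qquad q=1-\theta^2+2\theta\tau .
$$
In view of \eqref{cn}, inequality \eqref{two} becomes
$$
I\leq\frac{\lambda^n}{|\Sf^n|\,w^n}\int G\,dP,
$$
where $P$ is the measure in Lemma \ref{prob} and
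$$
G=\frac1{R(n+1)}\int_\R\Big(1-\frac{\delta^2(1+\tau^2)}{q^2}\,y^2\Big)_+^p\frac{dy}{(1+y^2)^{n+1}} .
$$
Clearly $G\leq1$. We also have $1+\tau^2\geq q$, and $1-by^2\leq(1+y^2)^{-b}$ for $b\geq0$. Using \eqref{R}, we obtain
$$
G\leq\frac{R(n+1+p\delta^2/q)}{R(n+1)}\leq\Big(1+\frac1{2n}\Big)^{1/2}\Big(1+\frac{\delta^2}{2q}\Big)^{-1/2}.
$$
The last expression is concave in $q>0$. By Jensen's inequality and Lemma \ref{prob}, we have
$\int G\,dP\leq\Theta$. The proposition now follows from \eqref{area}.
\end{proof}

\section{Submanifolds with middle homology}

For an isometric immersion $f\colon M^n\to\Sf^m$, consider the quadratic form
$$
Q(u)=\int_{M^n}\Big(\frac{4}{n(n-2)}\|\n u\|^2+h^2u^2\Big)dM .
$$
By the Gauss equation, $n(n-1)h^2$ is the sum of the scalar curvature and $\|\Phi\|^2$. So $n(n-1)Q$ is the quadratic
form of the conformal Laplacian plus $\|\Phi\|^2$. Suppose that we compose $f$ with a conformal transformation of
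$\Sf^m$ that multiplies the induced metric by $\varphi^2$. Then $D$ becomes $D/\varphi$, and $Q(u)$ is unchanged if $u$
is replaced by $\varphi^{-(n-2)/2}u$.

If $u>0$ and $w=u^{-2/(n-2)}$, then a direct computation gives
\begin{equation}\label{uw}
-\frac4{n(n-2)}\Delta u+h^2u=\kappa\,u^{(n+2)/(n-2)},\qquad d\mu=u^{2n/(n-2)}dM,
\end{equation}
with $\kappa$ as in \eqref{kappa}.

We need the sharp Sobolev inequality of Case and Mengesha \cite{CM} in the form
\begin{equation}\label{sob}
Q(u)\geq|\Sf^n|^{2/n}\Big(\int_{M^n}|u|^{2n/(n-2)}dM\Big)^{(n-2)/n}.
\end{equation}
It can also be read off from Proposition \ref{cover}. Indeed, if \eqref{sob} failed, then by Aubin's theorem \cite{Au}
the corresponding quotient would have a smooth positive minimizer. After scaling, it would satisfy $\kappa=1$ and
$\mu(M^n)<|\Sf^n|$. But then $\lambda=1$, in contradiction with the proposition.

The topological assumption enters only through the next lemma.

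\begin{lemma}\label{kato}
If a finite covering of $M^n$ has $b_p>0$, then there is a positive function $u_0\in C^2(M^n)$ such that
\begin{equation}\label{spec}
Q(u_0)\leq\int_{M^n}D^2u_0^2\,dM .
\end{equation}
\end{lemma}

\begin{proof}
We have to show that the first eigenvalue of the form $Q(u)-\int D^2u^2$ is nonpositive. A positive eigenfunction
lifts to a positive eigenfunction on any finite covering. So we may assume that $M^n$ itself carries a nontrivial
harmonic $p$-form $\omega$. Since $n=2p$, the refined Kato inequality \cite{CGH} reads
$$
\|\n\omega\|^2\geq\frac{p+1}{p}\,\big\|\n\|\omega\|\big\|^2\quad\text{wherever}\quad\omega\neq0 .
$$
For $\varepsilon>0$, let $g=(\|\omega\|^2+\varepsilon)^{1/2}$. Then \eqref{BW} gives
$g\Delta g\geq\|\n g\|^2/p+\<\B^{[p]}\omega,\omega\>$. By \eqref{B}, the function $u=g^{(p-1)/p}$ satisfies
$$
u\Delta u\geq p(p-1)(h^2-D^2)\,\frac{\|\omega\|^2}{g^2}\,u^2 .
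$$
Note that $p(p-1)=n(n-2)/4$. Integrating and letting $\varepsilon\to0$, we see that the upper limit of
$Q(u)-\int D^2u^2$ is nonpositive, while $\int u^2$ stays away from zero.
\end{proof}

\begin{proposition}\label{key}
If \eqref{spec} holds for some positive function $u_0$, then
$$
\int_{M^n}D^n\,dM\geq\Big(\sqrt2-\frac Cn\Big)|\Sf^n| .
$$
\end{proposition}

\begin{proof}
Let $E=\int D^n\,dM$. This number is conformally invariant, and it is positive by \eqref{spec}. We may assume that
\begin{equation}\label{E}
E\leq\sqrt2\,|\Sf^n| .
\end{equation}

\smallskip
\noindent\emph{Step 1: A subcritical problem.} Set
$$
s=\frac1n,\qquad r=\frac{2(n-s)}{n-2}\in\Big(2,\frac{2n}{n-2}\Big),\qquad N(u)=\int_{M^n}D^s|u|^r\,dM .
$$
Like $Q$, the functional $N$ is invariant under conformal transformations of $\Sf^m$. Since $r$ is subcritical, the
quotient $Q/N^{2/r}$ has a nonnegative minimizer $u$. The function $D^s$ is H\"older continuous. By elliptic regularity
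and the strong maximum principle, $u$ is positive and of class $C^2$. After scaling,
\begin{equation}\label{EL}
-\frac4{n(n-2)}\Delta u+h^2u=D^su^{r-1}.
\end{equation}
Let $V=Q(u)=N(u)$, so that the minimum of the quotient is $V^{1-2/r}$. By \eqref{spec} and H\"older's inequality,
$$
Q(u_0)\leq\int_{M^n}D^2u_0^2\,dM\leq N(u_0)^{2/r}E^{1-2/r}.
$$
Therefore
\begin{equation}\label{VE}
V\leq E .
\end{equation}

\smallskip
\noindent\emph{Step 2: Balancing.} The measure $D^su^r\,dM$ is conformally invariant, and its image under $f$ has no
atoms. By the lemma of Hersch and Li--Yau \cite{LY}, after a conformal transformation of $\Sf^m$ we may assume that the
coordinate functions $f_1,\dots,f_{m+1}$ have mean zero for this measure. The second variation of $Q/N^{2/r}$ in the
direction $uf_i$ gives
$$
Q(uf_i)\geq(r-1)\int_{M^n}D^su^rf_i^2\,dM .
$$
On the other hand, \eqref{EL} implies that
$$
Q(uf_i)=\int_{M^n}D^su^rf_i^2\,dM+\frac4{n(n-2)}\int_{M^n}u^2\|\n f_i\|^2\,dM .
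$$
We sum over $i$, using $\sum f_i^2=1$, $\sum\|\n f_i\|^2=n$ and $(n-2)(r-2)=4-2s$. The result is
$\int u^2\,dM\geq(1-s/2)V$. Since $V=Q(u)$, this means that
\begin{equation}\label{FLineq}
\int_{M^n}\Big(\frac4{n(n-2)}\|\n u\|^2+H^2u^2\Big)dM\leq\frac V{2n}.
\end{equation}

Let $w=u^{-2/(n-2)}$, and use the notation of Proposition \ref{cover}. Comparing \eqref{uw} with \eqref{EL}, we find
\begin{equation}\label{krho}
\kappa=\rho^{1/n},\qquad\int_{M^n}\kappa\,d\mu=V,\qquad\int_{M^n}\rho^n\,d\mu=E .
\end{equation}
The left-hand side of \eqref{FLineq} equals $\int\big(\frac{n-2}{n}\|\n w\|^2+w^2H^2\big)d\mu$. As $n\geq4$, we obtain
\begin{equation}\label{b}
\int_{M^n}\big(\|\n w\|^2+w^2H^2\big)d\mu\leq\frac Vn .
\end{equation}

\smallskip
\noindent\emph{Step 3: The function $w$ is close to one.} By \eqref{sob}, \eqref{E} and \eqref{VE},
\begin{equation}\label{mu}
\mu(M^n)\leq V\Big(\frac V{|\Sf^n|}\Big)^{2/(n-2)}\leq\Big(1+\frac Cn\Big)V .
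\end{equation}
In particular, $V$, $E$ and $\mu(M^n)$ are all at most $C|\Sf^n|$. By concavity,
$\kappa=(\rho^n)^{1/n^2}\leq1+\rho^n/n^2$. Hence \eqref{krho} and \eqref{mu} give
\begin{equation}\label{k1}
\int_{M^n}|\kappa-1|\,d\mu=\mu(M^n)-V+2\int_{M^n}(\kappa-1)_+\,d\mu\leq\frac Cn|\Sf^n| .
\end{equation}

Let $\psi(w)=\tanh(n\log w)$. We integrate the divergence of $w^{1-n}\psi(w)\n w$ and eliminate $\Delta w$ by means of
\eqref{kappa}. This yields
\begin{align*}
\int_{M^n}\psi(w)(w^2-\kappa)\,d\mu
&=\frac2n\int_{M^n}w\psi'(w)\|\n w\|^2\,d\mu\\
&\quad-\int_{M^n}\psi(w)\Big(\frac{n-2}n\|\n w\|^2+w^2H^2\Big)d\mu .
\end{align*}
Since $|\psi|\leq1$ and $0\leq w\psi'\leq n$, the right-hand side is at most $3V/n$, by \eqref{b}. Furthermore, with
$x=|\log w|$,
$$
|w^2-1|-\psi(w)(w^2-1)=(1-\tanh nx)\,|w^2-1|\leq4xe^{-2(n-1)x}\leq\frac Cn .
$$
Combining these facts with \eqref{b} and \eqref{k1}, we conclude that the function
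$$
\epsilon=|w^2-1|+\|\n w\|^2+w^2H^2
$$
satisfies
\begin{equation}\label{eps}
\int_{M^n}\epsilon\,d\mu\leq\frac Cn|\Sf^n| .
\end{equation}

\smallskip
\noindent\emph{Step 4: A pointwise estimate.} We claim that
\begin{equation}\label{point}
\lambda^n\Theta\leq\frac1{\sqrt2}+C\Big(\epsilon+\frac1n\Big)+\frac{\rho^n}{n}.
\end{equation}
Since $\lambda$ lies between $1$ and $\kappa$, we always have $\lambda^n\Theta\leq\max\{1,\rho\}$. This proves
\eqref{point} if $\rho\geq2$, because then $\rho\leq\rho^n/n$. It also proves \eqref{point} if $\rho<2$ and
$\epsilon\geq1/2$.

Suppose now that $\rho<2$ and $\epsilon<1/2$. Then $w^2$, $\beta^2$ and $h^2$ are all $1+O(\epsilon)$, and they are at
least $1/2$. Write $\epsilon'=\epsilon+1/n$. If $\rho\geq1/10$, then $\kappa=1+(\log\rho)/n+O(n^{-2})$ and
$\lambda=1+O(1/n)$. The second factor in \eqref{lambda} is therefore $2+O(\epsilon')$, and it is at least one. It
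follows that
\begin{equation}\label{ln}
\lambda^n=\sqrt\rho\,\big(1+O(\epsilon')\big).
\end{equation}
Likewise, $\delta^2=4\rho^2+O(\epsilon')$ and $\bar q=2+O(\epsilon')$. Consequently
$$
\lambda^n\Theta\leq\Big(\frac{\rho}{1+\rho^2}\Big)^{1/2}+C\epsilon'\leq\frac1{\sqrt2}+C\epsilon' .
$$
Finally, let $\rho<1/10$. Since $\lambda$ increases with $\kappa$, we may apply \eqref{ln} with $\rho$ replaced by
$1/10$. This gives $\lambda^n\Theta\leq10^{-1/2}+C\epsilon'$, and the claim is proved.

\smallskip
\noindent\emph{Step 5: Conclusion.} We integrate \eqref{point} with respect to $\mu$. By Proposition \ref{cover},
\eqref{krho} and \eqref{eps},
$$
|\Sf^n|\leq\frac{\mu(M^n)}{\sqrt2}+\frac Cn|\Sf^n| .
$$
Together with \eqref{VE} and \eqref{mu}, this gives $E\geq V\geq(\sqrt2-C/n)|\Sf^n|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The space $\Q^m_c$ is conformal to an open subset of $\Sf^m$, and $\W$ is conformally invariant. So we may assume that
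$f$ takes values in the unit sphere. By \eqref{DPhi}, Lemma \ref{kato} and Proposition \ref{key},
$$
\W(f)\geq n^{n/2}\int_{M^n}D^n\,dM\geq n^{n/2}\Big(\sqrt2-\frac Cn\Big)|\Sf^n| .
$$
The theorem now follows from \eqref{ratio}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The lower bound is Theorem \ref{main}, and the upper bound is given by the Clifford torus.
\end{proof}

\section{Concluding remarks}

(i) The exponent $s=1/n$ is chosen to match the two effects in Step 4. The weight $D^s$ contributes the factor
$\sqrt\rho$, and Lemma \ref{det} contributes $(1+\rho^2)^{-1/2}$. Their product is largest at $\rho=1$, which is the
value on the Clifford torus, and there it equals $1/\sqrt2$.

(ii) We expect that Theorem \ref{main} holds with $C=0$. The main obstacle to proving this by our method is
\eqref{FLineq}. On the Clifford torus, with $u$ constant, its left-hand side vanishes and its right-hand side does not.

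(iii) For $p\neq n/2$, the Bochner operator contains a term that is linear in both $\Hc$ and $\Phi$. The inequality
obtained from \eqref{BW} is then no longer conformally invariant, and our argument does not apply. It also says nothing
about torsion in the middle homology.

\end{document}
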